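\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dB}{\partial\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Stability of concentration by induction on the degree]
{Stability of the local concentration and the generalized Wehrl entropy
by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the stability theorems of
Garc\'ia-Ferrero and Ortega-Cerd\`a for the local concentration and the
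generalized Wehrl entropy of homogeneous polynomials of degree $N$ in $d+1$
complex variables. It covers sets of every measure and every degree, so the
thresholds in both theorems disappear, and the constants remain independent
of $N$. The proof combines an induction on the degree, which also yields the
Lieb--Solovej inequality, with a bound for the second eigenvalue of the
concentration operator. It needs no perturbative analysis of level sets, and
it uses isoperimetry only on the two-dimensional sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\ge1$, and let $\sigma$ be the uniform probability measure on the unit
sphere $\dB$ of $\C^{d+1}$. The homogeneous holomorphic polynomials of degree
$N$ on $\C^{d+1}$ form a Hilbert space $\PP^d_N$ with norm
\[
 \|Q\|^2=M_N\int_{\dB}|Q|^2\dd\sigma,\qquad M_N=\binom{N+d}{d}.
\]
The monomials are orthogonal, with $\|\zeta^\alpha\|^2=\alpha!/N!$ (see
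\cite[\S1.4]{Rud}). Hence the reproducing kernel is
$K_N(\zeta,\eta)=(\zeta\cdot\bar\eta)^N$, and $|Q|\le\|Q\|$ on $\dB$.

\begin{defi}
Let $Q\in\PP^d_N$ have norm one. Its \emph{concentration} in a measurable set
$\Omega\subset\dB$, and its \emph{generalized Wehrl entropy} for a convex
function $\Phi:[0,1]\to\mathbb R$, are
\[
 C_{N,\Omega}(Q)=M_N\int_\Omega|Q|^2\dd\sigma,\qquad
 S_{N,\Phi}(Q)=-M_N\int_{\dB}\Phi(|Q|^2)\dd\sigma .
\]
\end{defi}

For $\eta\in\dB$, the super-level sets of $|K_N(\cdot,\eta)|$ are the caps
$B_r(\eta)=\{\zeta\in\dB:|\zeta\cdot\bar\eta|^2>1-r\}$. The cap $B_r(\eta)$
has measure $r^d$, and the concentration of $K_N(\cdot,\eta)$ in it is
\[
 I_N(r)=M_N\int_0^{r^d}(1-s^{1/d})^N\dd s,\qquad 0\le r\le1.
\]
Lieb and Solovej showed that the kernels are optimal for both quantities.

\begin{thm}[\cite{LS14,LS16}]\label{thm:LS}
If $Q\in\PP^d_N$ has norm one, then $S_{N,\Phi}(Q)\ge S_{N,\Phi}(\zeta_1^N)$
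for all convex $\Phi$, and $C_{N,\Omega}(Q)\le I_N(r)$ whenever
$\sigma(\Omega)=r^d$.
\end{thm}

For $d=1$, the equality cases were found in \cite{Fra,KNOCT}, and stability
was proved in \cite{GFOC25}, following the results of \cite{GGRT,FNT} in the
Bargmann--Fock space. For $d\ge2$, Nicola, Riccardi and Tilli
\cite{NRT,NRTb} proved stability of the entropy in each fixed degree, for
$\Phi$ that is not affine in any neighbourhood of $1$. They also identified
the maximizers of the concentration for small sets. Garc\'ia-Ferrero and
Ortega-Cerd\`a \cite{GFOC26} then obtained stability with constants
independent of $N$: for the concentration in sets of measure below a threshold
$\tilde\omega$, and for the entropy with any non-affine $\Phi$ when $N$ exceeds
a threshold $N_\Phi$.

The proof in \cite{GFOC26} starts from Theorem~\ref{thm:LS}. It estimates the
high super-level sets of $|Q|^2$ by a second-order expansion modelled on
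\cite[Lemma 2.1]{GGRT}. It carries this information to lower levels with the
monotonicity theorem of \cite{KNOCT} and the solution of the isoperimetric
problem in $\C\PP^d$ for small volumes \cite{Nar}, which is the origin of both
thresholds. A transport map then handles the asymmetry of the set. The proof
given here uses none of these ingredients, and reproves Theorem~\ref{thm:LS}
along the way.

\subsection{Main results}
For $Q$ of norm one and $\sigma(\Omega)=r^d\in(0,1)$, the deviation from the
optimizers is measured by
\[
 D_N(Q)=\min_{\eta\in\dB}\|Q-K_N(\cdot,\eta)\|,\qquad
 \mathcal A_\sigma(\Omega)=\inf_{\eta\in\dB}
 \frac{\sigma\big(\Omega\mathbin{\triangle}B_r(\eta)\big)}{\sigma(\Omega)}.
\]

\begin{thm}\label{thm:conc}
There is a constant $C=C(d)$ with the following property. Let $N\ge1$, let
$Q\in\PP^d_N$ have norm one, and let $\Omega\subset\dB$ have measure
$\omega=r^d\in(0,1)$. Put
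\[
 \delta=1-\frac{C_{N,\Omega}(Q)}{I_N(r)},\qquad
 \beta_N(\omega)=N^d\int_\omega^1(1-s^{1/d})^N\dd s .
\]
Then
\begin{align}
 D_N(Q)^2&\le\frac{C\,\delta}{\beta_N(\omega)},\label{eq:polyn}\\
 \mathcal A_\sigma(\Omega)^2&\le
 \frac{C\,\delta}{Nr(1-r)^{N-1}\beta_N(\omega)}.\label{eq:set}
\end{align}
\end{thm}

\begin{rmk}
In \cite[Theorem 1.7]{GFOC26} one has $\omega<\tilde\omega$, the integral in
$\beta_N$ stops at $\tilde\omega$, and $\omega^2$ stands in place of the larger
factor $Nr$ in \eqref{eq:set}. Thus Theorem~\ref{thm:conc} contains that
result, with $\tilde\omega=1$ in every dimension.
\end{rmk}

\begin{thm}\label{thm:Wehrl}
Let $\Phi:[0,1]\to\mathbb R$ be convex and not affine on $(0,1)$. There is a
constant $C=C(\Phi,d)$ such that, for all $N\ge1$ and all $Q\in\PP^d_N$ of norm
one,
\[
 D_N(Q)^2\le C\big(S_{N,\Phi}(Q)-S_{N,\Phi}(\zeta_1^N)\big).
\]
\end{thm}

This is \cite[Theorem 1.9]{GFOC26} with $N_\Phi=1$. Both theorems follow from
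one explicit inequality. For $k\ge0$ and $0\le r\le1$, set
\begin{equation}\label{eq:phi}
 \psi_k(r)=\frac{1-r}{1+(k-1)r},\qquad
 \phi_k(r)=M_k\,r^d(1-r)^k\,\psi_k(r),
\end{equation}
where $\psi_0\equiv1$.

\begin{thm}\label{thm:key}
Let $N\ge1$, let $Q\in\PP^d_N$ have norm one, and let $T=\max_{\dB}|Q|^2$. If
$\sigma(\Omega)=r^d$, then
\[
 C_{N,\Omega}(Q)\le I_N(r)-\frac{1-T}{320}\,\phi_N(r).
\]
\end{thm}

\subsection{The method and its antecedents}
Taking gradients repeatedly turns $Q$ into vector-valued polynomials $Q_k$ of
degree $k\le N$. In quantum language, these are the reduced states of $Q$.
Theorem~\ref{thm:key} is the combination of three facts.
\begin{enumerate}
\item A deficit in the concentration of $Q_k$ is inherited by $Q$. This
 comes from the divergence theorem.
\item Mixed states have a deficit. This comes from applying the qualitative
 inequality to random combinations of two orthonormal polynomials.
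\item If $T<1$, then some $Q_k$ is mixed, by an amount at least $(1-T)/40$.
 This is linear algebra.
\end{enumerate}

Reduced states already drive the induction of Lieb and Solovej \cite{LS16},
which concerns the spectra of quantum channels and is followed by a
semiclassical limit. Step~(1) was found as a continuum version of that
induction. Integrating $\Delta\log|Q|^2$ over super-level sets is the method of
Nicola and Tilli \cite{NT} and Kulikov \cite{Kul}, and the case $d=1$ of
Lemma~\ref{lem:shell} is an integrated form of their argument, as adapted to
the sphere in \cite{Fra,KNOCT}. In the Bargmann--Fock space, De Philippis and
Shenfeld \cite{DPS} derive the Wehrl inequality from log-subharmonicity by
transport. Averaging over random superpositions, as in step~(2), is a familiar
device in quantum information; see \cite{JRW}. For $d=1$, Abreu \cite{Abr} has
proved the sharp form of the eigenvalue bound behind that step. Step~(3) is a
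version for symmetric tensors of the product test of Harrow and Montanaro
\cite{HM} (see also \cite{SW}), and like their analysis it begins by expanding
around the nearest product state. By a different method, Zhang \cite{Zha} has
identified the optimizers for $x\log x$ and for power functions on all compact
connected semisimple Lie groups.

\subsection{Organization of the article}
Section~\ref{sec:notation} introduces the reduced states.
Section~\ref{sec:levels} establishes the three facts above, and
Section~\ref{sec:proofs} deduces the theorems. The extension to density
operators is in Section~\ref{sec:further}.

\section{Notation and preliminaries}\label{sec:notation}

The letters $c$ and $C$ denote positive constants that depend only on $d$.
Integrals with respect to $\sigma$ are over $\dB$ unless otherwise indicated.
We shall use that $N^d/d!\le M_N\le(d+1)N^d$ for $N\ge1$.

A \emph{state} of degree $N$ is a vector $Q=(Q^1,\dots,Q^m)$ of elements of
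$\PP^d_N$, of any finite length, with $\sum_l\|Q^l\|^2=1$. We write
$|Q|^2=\sum_l|Q^l|^2$, define $C_{N,\Omega}(Q)$ and $S_{N,\Phi}(Q)$ as before,
and put
\[
 T(Q)=\max_{\dB}|Q|^2,\qquad
 \Lambda(Q)=\max_{F\in\PP^d_N,\ \|F\|=1}\ \sum_l|\langle Q^l,F\rangle|^2 .
\]
Both numbers lie in $(0,1]$. They coincide when $N=1$, because every unit
vector of $\PP^d_1$ is a kernel. The quantity $1-\Lambda(Q)$ measures how mixed
the state is.

There are unique vectors $a_i\in\C^m$, symmetric in
$i=(i_1,\dots,i_N)\in\{1,\dots,d+1\}^N$, such that
\[
 Q(\zeta)=\sum_i a_i\,\zeta_{i_1}\cdots\zeta_{i_N}.
\]
The formula for the norms of the monomials gives
$\sum_i|a_i|^2=\sum_l\|Q^l\|^2=1$. The \emph{reduced states} of $Q$ are
defined by
\[
 Q_N=Q,\qquad
 Q_{k-1}=\frac1k\big(\partial_{\zeta_1}Q_k,\dots,\partial_{\zeta_{d+1}}Q_k\big),
 \quad 1\le k\le N.
\]
Arrange the numbers $a_i^l$ in a matrix $A_k$, with rows indexed by
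$(i_1,\dots,i_k)$ and columns by $(i_{k+1},\dots,i_N,l)$. The columns of $A_k$
are the coefficient arrays of the components of $Q_k$. Therefore $Q_k$ is a
state of degree $k$, and $\Lambda(Q_k)$ is the square of the largest singular
value of $A_k$. Unitary changes of coordinates in $\C^{d+1}$ or in $\C^m$ do
not alter $T(Q_k)$ or $\Lambda(Q_k)$.

Let $\Delta$ and $\nabla$ be the Laplacian and the gradient of the sphere
$\dB$.

\begin{lemma}\label{lem:laplace}
Let $P$ be a vector of elements of $\PP^d_k$ and let $U=|P|^2$. Then, on $\dB$,
\begin{align}
 \Delta U&=4\sum_j|\partial_{\zeta_j}P|^2-4k(k+d)U,\label{eq:DU}\\
 \Delta\log U&\ge-4kd\quad\text{where }U>0.\label{eq:DlogU}
\end{align}
If $P$ is scalar, \eqref{eq:DlogU} is an equality.
\end{lemma}

\begin{proof}
The Euclidean Laplacian of $U$ is $4\sum_j|\partial_{\zeta_j}P|^2$. That of
$\log U$ is
$4U^{-2}\sum_j(|\partial_{\zeta_j}P|^2|P|^2-|\partial_{\zeta_j}P\cdot\bar P|^2)$,
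which is non-negative, and zero for scalar $P$. On $\dB$, the Euclidean
Laplacian equals $\partial_R^2+(2d+1)\partial_R+\Delta$, where $R=|\zeta|$.
Since $U$ is homogeneous of degree $2k$, both formulas follow.
\end{proof}

For a state $Q$ of degree $k$, let $U^*$ be the decreasing rearrangement of
$U=|Q|^2$ on $[0,1]$, and define the \emph{profile}
\[
 I[Q](r)=\max_{\sigma(\Omega)=r^d}C_{k,\Omega}(Q)=M_k\int_0^{r^d}U^*(s)\dd s .
\]
As $U$ is continuous and $\dB$ is connected, $U^*$ is continuous. So $I[Q]$ is
of class $C^1$, with $I[Q](0)=0$ and $I[Q](1)=1$. Note that
$I_k=I[\zeta_1^k]$. By real analyticity, either $U$ is constant on $\dB$ or all
its level sets have measure zero.

\section{On the concentration on super-level sets}\label{sec:levels}

\subsection{Lowering the degree}
For $k\ge1$, consider the operator
\[
 L_kf(r)=f(r)-\frac{r}{k+d}\,f'(r),\qquad 0<r<1.
\]

\begin{lemma}\label{lem:recursion}
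For every state $Q$ of degree $N$ and $1\le k\le N$,
\[
 L_kI[Q_k]\le I[Q_{k-1}],\qquad L_kI_k=I_{k-1},\qquad
 L_k\phi_k\le\phi_{k-1}.
\]
\end{lemma}

\begin{proof}
Let $U=|Q_k|^2$ and $t=U^*(r^d)$, so that $rI[Q_k]'(r)=dM_k\,t\,r^d$. Suppose
that $U$ is not constant. Then $t>0$, and $\Omega=\{U>t\}$ has measure $r^d$.
By Sard's theorem and continuity, we may assume that $t$ is a regular value of
$U$. On $\partial\Omega$ we have $\nabla U=t\nabla\log U$, so the divergence
theorem and \eqref{eq:DlogU} give
\[
 \int_\Omega\Delta U\dd\sigma=t\int_\Omega\Delta\log U\dd\sigma
 \ge-4kd\,t\,r^d.
\]
If $U$ is constant, the inequality between the two ends holds trivially for
any $\Omega$ of measure $r^d$. By \eqref{eq:DU}, it reads
\[
 (k+d)\int_\Omega U\dd\sigma-d\,t\,r^d\le k\int_\Omega|Q_{k-1}|^2\dd\sigma .
\]
Multiplying by $M_k/(k+d)=M_{k-1}/k$, we obtain
\[
 L_kI[Q_k](r)\le C_{k-1,\Omega}(Q_{k-1})\le I[Q_{k-1}](r).
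\]
If $Q_k=\zeta_1^k$, then $|Q_{k-1}|=|\zeta_1|^{k-1}$ and every step is an
equality. This proves the second assertion.

For the third, put $b_k=M_kr^d(1-r)^k$. Then $L_kb_k=b_{k-1}$ and
$\psi_k'=-k/(1+(k-1)r)^2$, whence
\[
 L_k\phi_k=b_{k-1}\Big(\psi_k-\frac{r(1-r)}{k}\psi_k'\Big)
 =b_{k-1}\frac{(1-r)(1+kr)}{(1+(k-1)r)^2}.
\]
This is at most $b_{k-1}\psi_{k-1}$, because
$(1+kr)(1+(k-2)r)\le(1+(k-1)r)^2$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $Q$ be a state of degree $N$ and let $\epsilon\ge0$. If
$I[Q_k]\le I_k-\epsilon\phi_k$ on $(0,1)$ for some $k\in\{0,\dots,N\}$, then
$I[Q]\le I_N-\epsilon\phi_N$.
\end{prop}

\begin{proof}
Let $f_n=I_n-\epsilon\phi_n-I[Q_n]$. For $1\le n\le N$, this function vanishes
at $0$ and at $1$, and $L_nf_n\ge f_{n-1}$ by Lemma~\ref{lem:recursion}. At an
interior minimum of $f_n$ we have $f_n=L_nf_n\ge f_{n-1}$. Hence
$f_{n-1}\ge0$ implies $f_n\ge0$.
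\end{proof}

The choice $k=0$, $\epsilon=0$ already gives the Lieb--Solovej inequality.

\begin{cor}\label{cor:LS}
Every state $Q$ of degree $N\ge1$ satisfies $I[Q]\le I_N$. Moreover, if
$0<r<1$ and $t=(1-r)^N$, then
\begin{equation}\label{eq:hinge}
 M_N\int(|Q|^2-t)_+\dd\sigma\le I_N(r)-M_N\,t\,r^d .
\end{equation}
\end{cor}

\begin{proof}
Since $|Q_0|^2=1$, we have $I[Q_0](r)=r^d=I_0(r)$, and
Proposition~\ref{prop:lift} applies. If $\{|Q|^2>t\}$ has measure $s^d$, the
left side of \eqref{eq:hinge} is therefore at most $I_N(s)-M_N\,t\,s^d$. This
expression is largest at $s=r$.
\end{proof}

\subsection{A gap for the second eigenvalue}
We first show that $|P|^2$ cannot be much larger than $t$ on too much of the
set $\{|P|^2>t\}$.

\begin{lemma}\label{lem:shell}
Let $P$ be a vector of elements of $\PP^d_k$, $k\ge1$, and let $U=|P|^2$. If
$t>0$ and $\Omega=\{U>t\}$ has measure $r^d$, then
\[
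 X:=\int_\Omega\frac tU\dd\sigma\ge r^d\,\psi_k(r).
\]
\end{lemma}

\begin{proof}
We may assume that $0<r<1$.

\smallskip\noindent\emph{Step 1: The case $d=1$.}
Through the Hopf map, $U$ is a function on a round two-sphere of radius $1/2$,
with the same gradient length and the same Laplacian, and $\sigma$ becomes
normalized area. This sphere has area $\pi$. The classical isoperimetric
inequality \cite{Oss} says that a smooth subset of normalized area $\mu$ has
boundary length at least $2\pi\sqrt{\mu(1-\mu)}$. For $\mu\le r$, this is at
least $2\pi\mu\sqrt{(1-r)/r}$.

Let $f=(1-t/U)_+$ and $Y=\int f\dd\sigma=r-X>0$. The super-level sets of $f$
lie in $\Omega$, so the coarea formula gives
\[
 \int|\nabla f|\dd\sigma\ge2Y\sqrt{(1-r)/r}.
\]
The function $f$ is Lipschitz, it is supported in $\{U\ge t\}$, and
$\nabla f=(t/U)\nabla\log U$ on $\Omega$. By the Cauchy--Schwarz inequality and
\eqref{eq:DlogU},
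\[
 \Big(\int|\nabla f|\dd\sigma\Big)^2
 \le X\int_\Omega\nabla f\cdot\nabla\log U\dd\sigma
 =-X\int_\Omega f\,\Delta\log U\dd\sigma\le4kXY .
\]
Thus $(r-X)(1-r)\le krX$, which is the inequality $X\ge r\psi_k(r)$.

\smallskip\noindent\emph{Step 2: Slicing.}
Let $V$ be a uniformly random two-dimensional complex subspace of $\C^{d+1}$,
let $\sigma_V$ be the uniform probability measure on $V\cap\dB$, and let
$\mu_V=\sigma_V(\Omega)$. The average of $\sigma_V$ is $\sigma$, so
$\E\mu_V=r^d$. We claim that $\E\mu_V^2\le r^{d+1}$.

Given $V$, pick $\zeta$ and $\eta$ independently with law $\sigma_V$. Then
$\E\mu_V^2$ is the probability that both lie in $\Omega$. Now condition on
$\zeta$ alone. The law of $\eta$ is invariant under the unitary maps that
preserve the line $\C\zeta$, and $s=1-|\zeta\cdot\bar\eta|^2$ is uniform on
$[0,1]$. Under $\sigma$, the variable $s$ has density $d\,s^{d-1}$. Hence the
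law of $\eta$ has density $s^{1-d}/d$ with respect to $\sigma$. This does not
increase with $s$, so among sets of measure $r^d$ the cap
$B_r(\zeta)=\{s<r\}$ has the largest probability, namely $r$. The claim
follows.

Apply Step 1 to the restriction of $P$ to each $V$. Since $\psi_k$ is convex
and decreasing, Jensen's inequality with the weight $\mu_V/r^d$ gives
\[
 X\ge\E\big[\mu_V\psi_k(\mu_V)\big]
 \ge r^d\,\psi_k\big(r^{-d}\,\E\mu_V^2\big)\ge r^d\,\psi_k(r).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:gap}
Every state $Q$ of degree $k\ge1$ satisfies
\[
 I[Q]\le I_k-\frac{1-\Lambda(Q)}{8}\,\phi_k .
\]
\end{prop}

\begin{proof}
Fix $\Omega$ of measure $\omega=r^d\in(0,1)$. Let
$\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the Hermitian form
$F\mapsto M_k\int_\Omega|F|^2\dd\sigma$ on $\PP^d_k$, with orthonormal
eigenvectors $F_1,F_2,\dots$. By Corollary~\ref{cor:LS},
$\lambda_1\le I_k(r)$. Also,
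\[
 C_{k,\Omega}(Q)\le\theta\lambda_1+(1-\theta)\lambda_2,\qquad
 \theta=\sum_l|\langle Q^l,F_1\rangle|^2\le\Lambda(Q).
\]
It is therefore enough to prove that $\lambda_2\le I_k(r)-\phi_k(r)/8$.

Let $U=(|F_1|^2+|F_2|^2)/2$ and $t=(1-r)^k$. Choose $(z_1,z_2)$ uniformly on
the unit sphere of $\C^2$. Then $z_1F_1+z_2F_2$ has norm one, and at each point
of $\dB$ its squared modulus is uniformly distributed on $[0,2U]$. Averaging
\eqref{eq:hinge} over $(z_1,z_2)$, we find
\[
 \int h(U)\dd\sigma\le\frac{I_k(r)}{M_k}-t\omega,\qquad
 h(x)=\int_0^1(2xy-t)_+\dd y=\frac{(2x-t)_+^2}{4x}.
\]
Since $\lambda_2\le M_k\int_\Omega U\dd\sigma$, it follows that
\[
 g:=\frac{I_k(r)-\lambda_2}{M_k}\ge
 \int\big[h(U)-\mathbf 1_\Omega\,(U-t)\big]\dd\sigma .
\]
The function $h$ is non-decreasing, $h(x)-x$ is non-increasing, and
$h(t)=t/4$. Let $\Omega'=\{U>t\}$ and $\omega'=\sigma(\Omega')$. The last
integrand is then non-negative, at least $t/4$ on
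$\Omega\mathbin{\triangle}\Omega'$, and equal to $t^2/(4U)$ on
$\Omega\cap\Omega'$. In particular it is at least $t^2/(4U)$ on all of
$\Omega'$. With $p(\omega)=\omega\,\psi_k(\omega^{1/d})$,
Lemma~\ref{lem:shell} gives
\[
 \frac{4g}{t}\ge|\omega-\omega'|\qquad\text{and}\qquad
 \frac{4g}{t}\ge\int_{\Omega'}\frac tU\dd\sigma\ge p(\omega').
\]
The function $p$ is $1$-Lipschitz, because $0\le\psi_k\le1$ and
$-1\le r\psi_k'(r)\le0$ on $[0,1]$. Adding the two inequalities, we get
$8g\ge t\,p(\omega)=\phi_k(r)/M_k$, as required.
\end{proof}

\subsection{Some reduced state is mixed}

\begin{lemma}\label{lem:mixed}
For every state $Q$ of degree $N\ge1$ there is $k\in\{1,\dots,N\}$ such that
\[
 1-\Lambda(Q_k)\ge\frac{1-T(Q)}{40}.
\]
\end{lemma}

\begin{proof}
Write $T=T(Q)$, and let $e_1,\dots,e_{d+1}$ be the standard basis of
$\C^{d+1}$.

\smallskip\noindent\emph{Step 1: If $T\ge1/2$ and $k=\lceil N/2\rceil$, then
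$1-\Lambda(Q_k)\ge(1-T)/10$.}
After unitary changes of coordinates, $|Q|$ attains its maximum at $e_1$ and
$Q(e_1)=a_{1\dots1}=(\sqrt T,0,\dots,0)$. For $j\ne1$, the function
$|Q(e_1+ze_j)|^2/(1+|z|^2)^N$ is maximal at $z=0$, so the first coordinate of
$a_{j1\dots1}$ vanishes. Write
\[
 A_k=\begin{pmatrix}\sqrt T&x^{\mathsf T}\\ y&W\end{pmatrix},
\]
where the first row and the first column are those with all indices equal to
$1$. We claim that $\|W\|^2\ge(1-T)/2$ in the Hilbert--Schmidt norm.

Take $i\ne(1,\dots,1)$ and permute its entries at random, which does not change
$a_i$. It suffices to see that, with probability at least $1/2$, all non-zero
coordinates of $a_i$ are placed in $W$. If exactly one entry of $i$ differs
from $1$, this happens when that entry falls among the first $k$ positions,
which has probability $k/N\ge1/2$. Otherwise, fix two entries different from
$1$. It happens when exactly one of them falls among the first $k$ positions,
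which has probability $2k(N-k)/(N(N-1))\ge1/2$. This proves the claim.

Consequently $|x|^2+|y|^2\le(1-T)/2$, so $|x||y|\le(1-T)/4$ and
\[
 \big\|\sqrt T\,W-yx^{\mathsf T}\big\|
 \ge\sqrt{1-T}\,\Big(\sqrt{T/2}-\tfrac14\sqrt{1-T}\Big)
 \ge\sqrt{\frac{1-T}{10}} .
\]
The entries of $\sqrt T\,W-yx^{\mathsf T}$ are $2\times2$ minors of $A_k$. Let
$s_1\ge s_2\ge\cdots$ be the singular values of $A_k$, so that $\sum s_j^2=1$.
By the Cauchy--Binet formula, the squared moduli of all the $2\times2$ minors
add up to
\[
 \sum_{i<j}s_i^2s_j^2\le\frac{1-s_1^4}{2}\le1-s_1^2=1-\Lambda(Q_k).
\]

\smallskip\noindent\emph{Step 2: The case $T<1/2$.}
If $T(Q_1)<1/2$, take $k=1$, since $\Lambda(Q_1)=T(Q_1)$. Otherwise there is
$n\ge1$ with $T(Q_n)\ge1/2>T(Q_{n+1})$. Choose coordinates so that $|Q_n|$
attains its maximum at $e_1$. For each $j$, the number $1-|Q_j(e_1)|^2$ is the
sum of $|a_i|^2$ over the $i$ with $(i_1,\dots,i_j)\ne(1,\dots,1)$. The blocks
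$\{1,\dots,n\}$ and $\{2,\dots,n+1\}$ cover $\{1,\dots,n+1\}$, so by symmetry
\[
 \tfrac12<1-|Q_{n+1}(e_1)|^2\le2\big(1-|Q_n(e_1)|^2\big)=2\big(1-T(Q_n)\big).
\]
Step 1, applied to $Q_n$, gives $1-\Lambda(Q_k)\ge1/40$ for
$k=\lceil n/2\rceil$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $Q$ be any state of degree $N$, and take $k$ from Lemma~\ref{lem:mixed}.
Proposition~\ref{prop:gap} gives $I[Q_k]\le I_k-\epsilon\phi_k$ with
$\epsilon=(1-T)/320$. By Proposition~\ref{prop:lift},
$I[Q]\le I_N-\epsilon\phi_N$.
\end{proof}

To pass to the other two theorems, we compare $\phi_N$ with $I_N(1-I_N)$.
First,
\[
 I_N(r)\le\min\{1,M_Nr^d\}\le\frac{CM_Nr^d}{(1+Nr)^d}.
\]
Second, the substitution $s=r+(1-r)y$ gives
\begin{align*}
 1-I_N(r)&=dM_N\int_r^1(1-s)^Ns^{d-1}\dd s
 \le dM_N(1-r)^{N+1}\int_0^\infty e^{-Ny}(r+y)^{d-1}\dd y\\
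 &\le C(1-r)^{N+1}(1+Nr)^{d-1}.
\end{align*}
Hence $I_N(1-I_N)\le C\phi_N$, and Theorem~\ref{thm:key} yields
\begin{equation}\label{eq:key}
 I_N(r)-C_{N,\Omega}(Q)\ge c\,(1-T)\,I_N(r)\big(1-I_N(r)\big),
 \qquad\sigma(\Omega)=r^d\in[0,1].
\end{equation}
For scalar $Q$ of norm one, we have
$\|Q-K_N(\cdot,\eta)\|^2=2-2\Re Q(\eta)$ and
$Q(e^{\mathrm i\theta}\eta)=e^{\mathrm iN\theta}Q(\eta)$, so
\begin{equation}\label{eq:DT}
 D_N(Q)^2=2(1-\sqrt T)\le2(1-T).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conc}, estimate \eqref{eq:polyn}]
Divide \eqref{eq:key} by $I_N(r)$, and use \eqref{eq:DT} together with
$1-I_N(r)\ge\beta_N(\omega)/d!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}, estimate \eqref{eq:set}]
By Corollary~\ref{cor:LS}, the Hermitian form
\[
 q(F)=I_N(r)\|F\|^2-M_N\int_\Omega|F|^2\dd\sigma
\]
satisfies $0\le q(F)\le I_N(r)\|F\|^2$. If $K=K_N(\cdot,\eta)$ is a kernel
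nearest to $Q$, then
\[
 q(K)\le2q(Q)+2q(K-Q)\le2I_N(r)\big(\delta+D_N(Q)^2\big).
\]
Let $B=B_r(\eta)$ and
$a=\sigma(B\setminus\Omega)=\sigma(\Omega\setminus B)
\ge\omega\mathcal A_\sigma(\Omega)/2$. The decreasing rearrangement of $|K|^2$
is the convex function $v(s)=(1-s^{1/d})^N$, and $|K|^2\le v(\omega)$ outside
$B$. Therefore
\begin{align*}
 q(K)&=M_N\Big(\int_{B\setminus\Omega}|K|^2\dd\sigma
 -\int_{\Omega\setminus B}|K|^2\dd\sigma\Big)\\
 &\ge M_N\int_{\omega-a}^{\omega}\big(v(s)-v(\omega)\big)\dd s
 \ge\tfrac12M_N|v'(\omega)|\,a^2 .
\end{align*}
Since $\omega|v'(\omega)|=Nr(1-r)^{N-1}/d$ and $M_N\omega\ge I_N(r)$, the two
bounds on $q(K)$ give
\[
 Nr(1-r)^{N-1}\mathcal A_\sigma(\Omega)^2\le16d\big(\delta+D_N(Q)^2\big).
\]
We conclude by \eqref{eq:polyn} and $\beta_N(\omega)\le d!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Wehrl}]
Let $\nu$ be the image of the measure $M_N\sigma$ under $|\zeta_1|^{2N}$. As
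$1-x^{1/N}\ge(1-x)/N$, its density on $(0,1)$ satisfies
\[
 \frac{dM_N}{N}\,(1-x^{1/N})^{d-1}x^{1/N-1}\ge
 w(x):=\frac{(1-x)^{d-1}}{(d-1)!}.
\]
For $t\in(0,1)$, consider the deficit
\[
 E(t)=\int_t^1(x-t)\dd\nu(x)-M_N\int(|Q|^2-t)_+\dd\sigma .
\]
Let $\Omega=\{|Q|^2>t\}$ have measure $r^d$, and put $\tau=(1-r)^N$. Then
$M_Nr^d=\nu((\tau,1))$, $I_N(r)=\int_\tau^1x\dd\nu$ and
$1-I_N(r)=\int_0^\tau x\dd\nu$. So \eqref{eq:key} gives
\[
 E(t)\ge\int_t^\tau(x-t)\dd\nu+c\,(1-T)\int_0^\tau x\dd\nu\int_\tau^1x\dd\nu ,
\]
where the first integral is oriented, and hence non-negative. It follows that
$E(t)\ge(1-T)\gamma(t)$, with
\[
 \gamma(t)=\min_{0\le\tau\le1}\Big(\int_t^\tau(x-t)w(x)\dd x
 +c\int_0^\tau xw(x)\dd x\int_\tau^1xw(x)\dd x\Big).
\]
The first term vanishes only for $\tau=t$, and the second only for
$\tau\in\{0,1\}$. Thus $\gamma$ is a positive continuous function on $(0,1)$,
and it does not depend on $N$.

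The second derivative $\Phi''$ is a positive measure on $(0,1)$. Up to an
affine function, for $0<x<1$,
\[
 \Phi(x)=\int_{(0,1/2]}(t-x)_+\,\Phi''(\mathrm dt)
 +\int_{(1/2,1)}(x-t)_+\,\Phi''(\mathrm dt).
\]
The functions $|Q|^2$ and $|\zeta_1|^{2N}$ take values in $(0,1)$ almost
everywhere and have the same integral, and $(t-x)_+-(x-t)_+$ is affine in $x$.
Since $\Phi$ is bounded, Tonelli's theorem gives
\[
 S_{N,\Phi}(Q)-S_{N,\Phi}(\zeta_1^N)=\int_{(0,1)}E(t)\,\Phi''(\mathrm dt)
 \ge(1-T)\int_J\gamma(t)\,\Phi''(\mathrm dt)
\]
for every compact interval $J\subset(0,1)$. In particular, the entropy
inequality of Theorem~\ref{thm:LS} holds. As $\Phi$ is not affine on $(0,1)$,
we can choose $J$ with $\Phi''(J)>0$, and \eqref{eq:DT} completes the proof.
\end{proof}

\section{Further observations}\label{sec:further}

\subsection{Density operators}
A positive semidefinite operator $\rho$ of trace one on $\PP^d_N$ can be
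written as $\rho=\sum_l\langle\cdot,Q^l\rangle Q^l$ for a state $Q$, and its
Husimi function is then $|Q|^2$. Let $\pi_\eta$ be the orthogonal projection
onto the span of $K_N(\cdot,\eta)$, and let
$D_N(\rho)=\min_\eta\|\rho-\pi_\eta\|_1$, in the trace norm. If $\rho$ has rank
one, then $\|\rho-\pi_\eta\|_1=2\sqrt{1-|Q(\eta)|^2}$. By the triangle
inequality and the concavity of the square root, the inequality $\le$ holds for
every $\rho$. Hence $D_N(\rho)^2\le4(1-T)$.

Theorem~\ref{thm:key} was proved for all states. With the last bound in place
of \eqref{eq:DT}, the proofs of \eqref{eq:polyn} and of
Theorem~\ref{thm:Wehrl} apply to $\rho$ unchanged. In the proof of
\eqref{eq:set}, take $\eta$ to be a maximum point of $|Q|$, sum $q$ over the
components, and compare $Q$ with the state $K_N(\cdot,\eta)Q(\eta)/\sqrt T$,
whose squared distance to $Q$ is $2(1-\sqrt T)$. This gives
\cite[Theorems 5.1 and 5.2]{GFOC26}, again with $\tilde\omega=1$ and
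$N_\Phi=1$.

\subsection{The constants}
The number $320$ in Theorem~\ref{thm:key} is independent of both $N$ and $d$,
and we have not tried to optimize it. The constants in
Theorems~\ref{thm:conc} and~\ref{thm:Wehrl} are independent of $N$, as required
for the passage to the Bargmann--Fock space in \cite[Section 5.1]{GFOC26}.

\end{document}
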